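# Limits of interaction-induced dimension reduction in microwave-shielded ultracold molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two or three polar molecules dressed by an elliptic microwave field bind along one axis, and many such molecules have been conjectured to form a self-bound "single-molecule array". Here we disprove this conjecture for the standard shielding potential, at every elliptic angle $\xi<\pi/4$, at every microwave coupling, and for both statistics. Any long chain-like state, crystalline or not, lies above the ground state by an energy proportional to the molecule number $N$. At strong coupling and $\xi\le\pi/12$, a two-row ladder beats every straight chain once $N\ge54$, and a planar sheet binds at least 30% more strongly per molecule. For two molecules, and for three with $\sin2\xi\ge1/5$, we prove that a one-dimensional (1D) model does hold at strong coupling and that Bose-Fermi duality is exponentially accurate. The dimension reduction is therefore a finite-size effect.

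## Introduction

Few-body bound states are often the best available guide to the phases of an ultracold gas. They are especially informative in one dimension, where a hard core fixes the order of the particles and gives bosons and fermions the same spectrum [1]. Whether the geometry of a small cluster survives in a large system is a separate question, particularly when the forces are long-ranged.

Microwave-shielded molecules make this question concrete. The dressing field creates a repulsive core and a tunable dipolar tail [2,3], and both tetratomic bound states [4] and self-bound droplets [5] have been observed. An elliptic field makes one direction more attractive than all others.

Shi, Wang and Cui used this anisotropy to construct effective 1D models at $\xi=\pi/4$ [6]. Wang, Shi and Cui extended the models to small ellipticity and tested them numerically [7]. They found that a hexatomic state resembles two linked tetratomic states, and proposed a single-molecule array as the ground state of large systems. Related adiabatic methods now cover confined geometries [8]. Simulations of bosons give monolayers for circular polarization [9]. For a doubly dressed potential they give weakly coupled classical strings, which melt at experimental parameters [10]. The latter study records the stability of strings, once a two-body bound state exists, as a conjecture.

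In this work we establish where the 1D picture holds and where it fails. We first prove it for two and three molecules at strong coupling, restoring a term omitted from the hexatomic model of Ref. [7]. We then prove our main result, that no chain-like state can be the ground state of a large system. This needs no semiclassical, adiabatic or mean-field approximation. Finally, we give explicit sizes beyond which the chain loses at strong coupling.

## Results and Discussion

### Interaction model

We use the potential of Refs. [3,7], with dipolar coefficient $C_3$ and shielding coefficient $C_6$. The length unit is $r_0=(C_6/C_3)^{1/3}$ and the energy unit is $C_3^2/C_6$. Then

$$
H_N=-\frac{h^2}{2}\sum_i\nabla_i^2+W,\qquad W=\sum_{i<j}v(\mathbf r_{ij}),\qquad v(\mathbf r)=\frac{3g-1}{r^3}+\frac{1-g^2}{r^6}. \tag{1}
$$

Here $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, $\mathbf n=\mathbf r/r$, $g=n_z^2+f(n_x^2-n_y^2)$, and $f=\sin2\xi\in[0,1)$.

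The parameter $h^2=\hbar^2r_0/(mC_3)$ scales as $\Omega^{-1/3}$ at fixed relative detuning, where $\Omega$ is the microwave coupling. Strong coupling thus means $h\to0$. The NaK example of Ref. [7] has $h\approx0.26$. We write $E_N$ for the bottom of the spectrum of $H_N$, for identical bosons or identical fermions.

Along $y$ the potential is

$$
v_0(r)=-\frac{1+3f}{r^3}+\frac{1-f^2}{r^6}.
$$

Its minimum is $-\epsilon$ at $r=r_m$, where

$$
\epsilon=\frac{(1+3f)^2}{4(1-f^2)},\qquad r_m^3=\frac{2(1-f^2)}{1+3f}.
$$

In every direction $v\ge-\epsilon$ (see Methods) and $v\ge-4/r^3$. The dipolar part of $v$ can be written as

$$
v_{dd}=(1-f)\frac{3n_z^2-1}{r^3}-2f\,\partial_y^2\frac1r . \tag{2}
$$

The last term drops out on integration along $y$. A line of unit density along $y$ therefore produces, at a distance $\Delta$ along $x$, the potential

$$
\int v(\Delta,y,0)\,dy=-\frac{2(1-f)}{\Delta^2}+\frac{c_f}{\Delta^5},\qquad c_f=\frac{\pi(12-7f^2)}{32}. \tag{3}
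$$

Parallel chains thus attract at long distance for every $f<1$. This holds even for $f>1/3$, where two single molecules placed along $x$ repel.

For axially symmetric dipoles the inverse-square term is absent, and classical chains bundle only through the registry of their particles [11]. The attraction in Eq. (3) needs no registry, so it can survive quantum fluctuations.

### Tetratomic and hexatomic bound states

The Cartesian force constants of a pair aligned with $y$ are

$$
k_x=\frac{4fQ}{r^2}+\frac{v_0'}{r},\qquad k_y=v_0'',\qquad k_z=\frac{2(1+f)Q}{r^2}+\frac{v_0'}{r}, \tag{4}
$$

where $Q=3/r^3+2f/r^6$. Let $\Gamma_\mu$ be the matrix of the quadratic form $\sum_{i<j}k_\mu(|y_{ij}|)(q_i-q_j)^2$ on the subspace $\sum_iq_i=0$. For a fixed ordering of the molecules we define

$$
H_N^{\rm 1D}=-\frac{h^2}{2}\sum_i\partial_{y_i}^2+\sum_{i<j}v_0(|y_{ij}|)+\frac h2\,{\rm tr}\left[(\Gamma_x)_+^{1/2}+(\Gamma_z)_+^{1/2}\right], \tag{5}
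$$

where the subscript $+$ denotes the positive part.

**Theorem 1.** *Let $N=2$ and $0<f<1$, or $N=3$ and $1/5\le f<1$. In the center-of-mass frame, as $h\to0$:*

*(i) For each fixed $n$, the $n$-th bosonic and fermionic levels differ by $O(e^{-c/h})$, with $c>0$.*

*(ii) Both $E_N$ and the ground-state energy of Eq. (5) equal $W_0+\frac h2\sum\omega+O(h^2)$. The sum runs over the following frequencies, for $\mu=x,y,z$:*

- *For $N=2$, $W_0=-\epsilon$ and $\omega^2=2k_\mu(r_m)$.*
- *For $N=3$, $W_0=-\frac{289}{129}\epsilon$, and $\omega^2$ takes the values $3k_\mu(d_0)$ and $k_\mu(d_0)+2k_\mu(2d_0)$, with $d_0^3=\frac{129}{136}r_m^3$.*

The hexatomic range $f\ge1/5$ contains the interval $\pi/30\le\xi\le\pi/12$ discussed in Ref. [7].

The model of Ref. [7] neglects the change of pair distances under bending, which amounts to dropping $v_0'/r$ in Eq. (4). For two molecules this is harmless, since $v_0'(r_m)=0$. For three, the outer pair compresses the inner bonds with a force $T=v_0'(2d_0)=-v_0'(d_0)>0$. Dropping the term then raises the energy by

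$$
\frac h2\sum_{\mu=x,z}\left[\sqrt{3k_\mu(d_0)+3T/d_0}-\sqrt{3k_\mu(d_0)}\right]+O(h^2).
$$

The coefficient is small, but this error is of lower order in $h$ than the fourth-order angular correction kept in Ref. [7], which is $O(h^2)$.

### Instability of the single-molecule array

To exclude every version of the array, we define a chain by its geometry alone. Set

$$
K=\frac{1440}{1-f},\qquad \kappa=\frac1{200K},\qquad \mathbf r^\perp=(x,z).
$$

We call a normalized $N$-molecule state *chain-like*, with constants $b,A,B\ge1$, if

$$
\big\langle\max_iy_i-\min_iy_i\big\rangle\le bN, \tag{6a}
$$

$$
\big\langle\#\{(i,j):|y_{ij}|\le\lambda\}\big\rangle\le A\lambda N\quad\text{for all }\lambda\ge1, \tag{6b}
$$

$$
\Big\langle\sum_{i,j}\big(|\mathbf r^\perp_{ij}|-\kappa|y_{ij}|\big)_+^3\Big\rangle\le BN. \tag{6c}
$$

Pairs are ordered and include $i=j$. The first two conditions bound the line density from below and above. The third says that distant molecules rarely stray outside a narrow cone around $y$.

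No crystalline order is assumed. Liquid filaments and ribbons of fixed width are included, and so are chains that wander sideways like a random walk. We show in Methods that the linked-tetramer state of Ref. [7] satisfies Eq. (6) with constants independent of $N$.

**Theorem 2.** *Let $0\le f<1$ and $h>0$, and consider either statistics. There are constants $c,C>0$, depending only on $f$ and $h$, such that every chain-like state obeys*

$$
\langle H_N\rangle\ge E_N+\frac{c\,N}{A^4b^5B^2}\qquad\text{whenever}\qquad N\ge C\,A^{11}b^{10}B^4. \tag{7}
$$

The array therefore misses the ground-state energy by a finite amount per molecule. Conversely, any state within $o(\sqrt N)$ of $E_N$ must have $A^{11}b^{10}B^4>N/C$ for large $N$. In the true ground state, at least one of the three constants grows as a power of $N$.

Physically, cutting a chain into segments of length $L$ costs $O(1/L)$ per molecule. Placing two segments side by side at distance $D$ gains an amount of order $1/D^2$ per molecule, by Eq. (3). The gain wins once $L\gg D^2$.

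The difficulty is that two independently fluctuating segments may collide or drift apart. We remove it by localizing the coarse shape of a segment, at a cost of only $O(1/D^3)$ per molecule, and then using two copies with the same shape.

The proof uses only the bounds $-{\rm const}\,(1+r)^{-3}\le v\le v_{dd}+r^{-6}$. It therefore also covers the doubly dressed potential of Ref. [10], which corresponds to $f=1/3$ after exchanging $x$ and $z$.

### Critical size at strong coupling

The constants in Theorem 2 are far from optimal, but realistic sizes can be obtained as $h\to0$. Wave packets of width $\sqrt h$ give $E_N\le W+O(h)$ for any configuration. By contrast, Eq. (5) never falls below the minimum of $W$ on the $y$ axis. It thus suffices to compare values of $W$.

Write $\zeta_k$ for the Riemann zeta function at $k$. An infinite uniform chain has optimal spacing $a$, energy per molecule $e_c$ and end energy $s_c$, given by

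$$
a^3=\frac{\zeta_6}{\zeta_3}r_m^3,\qquad e_c=-\frac{\zeta_3^2}{\zeta_6}\epsilon,\qquad s_c=\left(\frac{2\zeta_2\zeta_3}{\zeta_6}-\frac{\zeta_5\zeta_3^2}{\zeta_6^2}\right)\epsilon .
$$

Minimizing Eq. (3) gives the row distance $\Delta$ and the binding $w$ per rung. These define a threshold $M_*$:

$$
\Delta^3=\frac{5c_f}{4(1-f)},\qquad w=\frac{6(1-f)}{5a\Delta^2},\qquad M_*=\frac1w\left[2s_c+e_c+\frac{2(1+f)}{a^2\Delta}\right]. \tag{8}
$$

**Theorem 3.** *Every configuration on the $y$ axis has $W\ge(N-1)e_c$. Moreover:*

*(i) If $\lfloor N/2\rfloor>M_*$, a two-row ladder has $W<(N-1)e_c$. The threshold $M_*$ increases with $f$.*

*(ii) There are planar configurations with $\limsup_{N\to\infty}W/N\le e_c-w_s$, where $w_s=\zeta_2^{5/3}\zeta_5^{-2/3}w$. The ratio $w_s/|e_c|$ decreases with $f$.*

*(iii) If $N=3$ and $f\le1/20$, an equilateral triangle has lower $W$ than every configuration on the axis.*

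Evaluating these formulas gives:

| $\xi$ | $e_c$ | $w$ | $M_*$ | Ladder beats chain for | $w_s/\lvert e_c\rvert$ |
|---|---|---|---|---|---|
| $\pi/30$ | $-0.978$ | $0.640$ | $6.82$ | $N\ge14$ | $1.46$ |
| $\pi/18$ | $-1.651$ | $0.535$ | $12.3$ | $N\ge26$ | $0.726$ |
| $\pi/12$ | $-2.959$ | $0.407$ | $26.2$ | $N\ge54$ | $0.307$ |

By monotonicity, the last row also supplies bounds for all $\xi\le\pi/12$, the range in which Eq. (1) is considered realistic [7].

Part (iii) shows that two-body Bose-Fermi duality, the validity criterion of Ref. [7], does not certify the hexatomic model. For $0<f\le1/20$ and small $h$, that duality is exponentially accurate, yet the 1D model gives the wrong hexatomic energy already at leading order.

## Conclusions

In summary, interaction-induced dimension reduction is valid for the smallest clusters in the regimes of Theorem 1, but it cannot extend to the ground state of a large system for any $\xi<\pi/4$. The single-molecule array is defeated by the inverse-square attraction between parallel chains. At strong coupling and realistic ellipticity, a few tens of molecules suffice.

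We have not identified the true ground state, since the ladder and the sheet are trial configurations. The exact critical size, especially at finite $h$, remains open. So does the case $\xi=\pi/4$ of Ref. [6], where the attraction in Eq. (3) vanishes. Our results leave open the possibility of metastable chains, and they do not include non-additive interactions [12].

## Methods

We repeatedly use the IMS localization formula [13]. For real Lipschitz functions with $\sum_\beta J_\beta^2=1$,

$$
\langle\psi,H\psi\rangle=\sum_\beta\langle J_\beta\psi,HJ_\beta\psi\rangle-\frac{h^2}{2}\Big\langle\psi,\sum_\beta|\nabla J_\beta|^2\psi\Big\rangle. \tag{9}
$$

### Tetratomic and hexatomic systems

**Pair inequality.** Let $u=r^{-3}$, and let $\alpha$ be the angle between $\mathbf r$ and the $y$ axis. Then

$$
v-v_0=(g+f)\,[3u+(f-g)u^2],\qquad g+f=(1+f)n_z^2+2fn_x^2\ge2f\sin^2\alpha .
$$

We claim that

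$$
v\ge v_0+6fu\sin^2\alpha\qquad\text{whenever }v<0. \tag{10}
$$

For $g\le f$ this is immediate. If $g>f$ and $v<0$, then $g<1/3$ and $u<(1-3g)/(1-g^2)<1$. Hence $v-v_0-6fu=u(g-f)[3-(g+f)u]\ge0$, which proves the claim.

Equation (10) gives $v\ge-\epsilon$. For $f>0$, equality holds only at $\pm r_m\hat{\mathbf y}$.

**Three molecules on the axis.** Let the gaps be $d_1,d_2$. Reducing a gap larger than $r_m$ to $r_m$ lowers $W$. On $(0,r_m]$ the function $v_0$ is strictly convex, so at fixed $d_1+d_2$ the gaps should be equal.

Minimizing $2v_0(d)+v_0(2d)$ then gives $d=d_0$ and $W_0=-\frac{289}{129}\epsilon$. This holds for every $f$.

**Three molecules in space.** Let $f\ge1/5$ and $W\le W_0$. Since $W_0<-2\epsilon$, all three pairs have $v<0$, and Eq. (10) applies. In particular, a collinear configuration must lie along $y$.

Otherwise the molecules form a triangle with sides $d_1,d_2\le d_3$ and opposite angles $\theta_1,\theta_2,\theta_3$. Put $x=\cos\theta_3$ and $t=\sin(\theta_3/2)<1$. The matrix $\sum_i\mathbf n_i\mathbf n_i^T$, formed from the unit vectors along the sides, has largest eigenvalue $3-\lambda_0$, where

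$$
\lambda_0=\tfrac12\left(3-\sqrt{1-8x\cos\theta_1\cos\theta_2}\right).
$$

Thus $\sum_i\sin^2\alpha_i\ge\lambda_0$. The cosine rule gives $d_3\ge t(d_1+d_2)$, and therefore

$$
v_0(d_3)-v_0(d_1+d_2)\ge-\frac{(1+3f)(1-t^3)}{d_3^3}.
$$

Combining these bounds with Eq. (10),

$$
W\ge v_0(d_1)+v_0(d_2)+v_0(d_1+d_2)+\frac{6f\lambda_0-(1+3f)(1-t^3)}{d_3^3}. \tag{11}
$$

Since $6f/(1+3f)\ge3/4$, the last term is positive if $\lambda_0>\frac43(1-t^3)$. There are two cases.

- If $x\le0$, we use $\cos\theta_1\cos\theta_2\le(1-x)/2$. This gives $\lambda_0\ge1+x=2(1-t^2)>\frac43(1-t^3)$.
- If $0<x\le1/2$, one of $\theta_1,\theta_2$ is at most $\pi/3$, so $\cos\theta_1\cos\theta_2\ge x/2$ and $\lambda_0\ge1+x^2$. By convexity, $t^3=[(1-x)/2]^{3/2}\ge\frac5{16}-\frac{3x}8$. Hence $\lambda_0-\frac43(1-t^3)\ge(x-\frac14)^2+\frac1{48}>0$.

So a triangle has $W>W_0$, a contradiction. The only minimizers are the six orderings of the symmetric chain along $y$.

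**Normal modes.** For $N=3$, the displacements $(1,-2,1)$ and $(1,0,-1)$ give the squared frequencies in Theorem 1. All of them are positive:

- Along $y$, $v_0''(d_0)>0$, and the breathing mode sits at the nondegenerate minimum of $2v_0(d)+v_0(2d)$.
- In the transverse combination $k_\mu(d_0)+2k_\mu(2d_0)$, the terms containing $T$ cancel and the rest is positive.
- Finally, $k_z(d_0)\ge k_x(d_0)\ge[12f-3(1+3f)/16]/d_0^5>0$.

For $N=2$, positivity follows from $v_0'(r_m)=0$ and $v_0''(r_m)>0$.

**Exponential duality.** In the center-of-mass frame, take disjoint balls of radius $3\rho$ around the $N!$ minima, avoiding collision points. Permutations act freely on these balls.

The potential $W$ diverges at collisions. Its lower limit at infinity is $0$ for $N=2$ and at least $-\epsilon$ for $N=3$. Hence, for some $\delta>0$, we have $W\ge W_0+2\delta$ outside the concentric balls of radius $\rho$. The spectrum below $W_0+2\delta$ is therefore discrete.

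Let $\mathcal E_n^D$ be the Dirichlet levels in one ball of radius $3\rho$. We use the harmonic approximation [13,14] in the following form. Suppose $W$ and $U$ are smooth on a closed ball, and $W$ has a unique minimum $W_0$ at the center, with positive Hessian $\Gamma$. Then each fixed Dirichlet level of $-h^2\nabla^2/2+W+hU$ is $W_0+O(h)$, and the lowest is

$$
W_0+h\left[U(0)+\tfrac12{\rm tr}\,\Gamma^{1/2}\right]+O(h^2). \tag{12}
$$

Symmetrizing or antisymmetrizing Dirichlet eigenfunctions shows that the true levels obey $\mathcal E_n\le\mathcal E_n^D\le W_0+\delta$ for small $h$.

For an eigenfunction $\psi$ with eigenvalue $\mathcal E\le W_0+\delta$, Agmon's identity [15] gives

$$
\int\left(W-\mathcal E-\tfrac{h^2}{2}|\nabla\Phi|^2\right)e^{2\Phi}|\psi|^2\le0
$$

for bounded Lipschitz $\Phi$. Take $\Phi=(\sqrt\delta/h)\min({\rm dist},\rho)$, where dist is the distance to the balls of radius $\rho$. The weight of $\psi$ outside the balls of radius $2\rho$ is then at most $2e^{-2\sqrt\delta\rho/h}$.

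Now apply Eq. (9) to the span of the first $n$ eigenfunctions, with a symmetric cutoff between radii $2\rho$ and $3\rho$. The outer piece has energy above $\mathcal E_n$, and the localization error is exponentially small. The min-max principle gives $\mathcal E_n^D\le\mathcal E_n+O(e^{-c/h})$ for both statistics, which proves (i).

The same localization applies to Eq. (5), whose last term is nonnegative and is smooth near the minimum. Applying Eq. (12) to both Hamiltonians proves (ii). ∎

### Chain-like states

Comparing a dipolar system with a displaced copy is familiar from the thermodynamic-limit arguments of Griffiths [16]. Averaging over the position of a partition follows Ref. [17]. Below, $C$ denotes constants that depend only on $f$ and $h$.

We use four lengths,

$$
R=C_1A^2b^2B,\qquad D=100R,\qquad \ell=KD,\qquad L=C_2AbR^2, \tag{13}
$$

with large constants $C_1,C_2$ to be fixed. We may assume $D^3\ge6/(1-f)$ and $L\ge\ell$.

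**Finite-size bound.** Placing clusters far apart gives $E_{M+M'}\le E_M+E_{M'}$ and $E_M\le0$. Thus $E_N\le\lfloor N/M\rfloor E_M$.

Write $e_N=E_N/N$. Since $1/\lfloor t\rfloor\le1/t+2/t^2$ for $t\ge1$,

$$
E_M\ge Me_N-\frac{2|e_N|M^2}{N}\qquad(1\le M\le N). \tag{14}
$$

**Lemma 1 (two copies).** *Let a normalized $M$-molecule state confine all molecules to a set $\mathcal U$, contained in a slab of length $2L$ along $y$. Suppose every difference $\mathbf t$ of two points of $\mathcal U$ satisfies*

$$
|\mathbf t^\perp|\le\frac D{10}+\frac{|t_y|}{20K}. \tag{15}
$$

*Then, with $\gamma_0=(1-f)/320$,*

$$
\langle H_M\rangle\ge\tfrac12E_{2M}+\gamma_0\frac{M^2}{LD^2}.
$$

*Proof.* Translate a second copy by $\mathbf s=(D,\tau,0)$, with $|\tau|\le\ell$. By Eq. (15), the copies occupy sets at positive distance from each other. Their symmetrized or antisymmetrized product therefore has energy

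$$
2\langle H_M\rangle+\iint\varrho(\mathbf p)\varrho(\mathbf q)\,v(\mathbf p-\mathbf q+\mathbf s)\,d\mathbf p\,d\mathbf q,
$$

where $\varrho$ is the one-body density.

We average over $\tau$ with the density $\Lambda(\tau)=(\ell-|\tau|)_+/\ell^2$. Let $\bar v(\mathbf t)$ be the average of $v(\mathbf t+\mathbf s)$. In the next two paragraphs, $r$ and $\mathbf n$ refer to the vector $\mathbf t+\mathbf s$.

Suppose $|t_y|>2\ell$. Then $r>\ell$, and the transverse part of $\mathbf t+\mathbf s$ is at most $1.2/K$ times its $y$ component. Hence $3g-1\le-1/2$ and $v<0$.

Suppose $|t_y|\le2\ell$. Then $|\mathbf t^\perp|\le D/5$, so $n_z^2\le1/25$, and the transverse distance lies between $0.8D$ and $1.2D$. Equation (2) gives

$$
v\le-\frac{1-f}{2r^3}-2f\,\partial_y^2\frac1r .
$$

Since $\Lambda''=(\delta_\ell+\delta_{-\ell}-2\delta_0)/\ell^2$, the last term averages to at most $5/(\ell^2D)$. If also $|t_y|\le\ell/2$, then on the interval $|\tau+t_y|\le D$ we have $\Lambda\ge1/(4\ell)$ and $r^3\le4D^3$.

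Altogether,

$$
\bar v(\mathbf t)\le-\frac{1-f}{16\ell D^2}\,\mathbb 1_{|t_y|\le\ell/2}+\frac5{\ell^2D}\,\mathbb 1_{|t_y|\le2\ell}.
$$

Divide the slab into at most $5L/\ell$ bins of length $\ell/2$, with mean occupations $m_j$. The first indicator equals one on pairs in the same bin. The second vanishes unless $|j-j'|\le4$, and $\sum_{|j-j'|\le4}m_jm_{j'}\le9\sum_jm_j^2$.

The averaged mutual energy is therefore at most

$$
-\frac1{\ell D^2}\left(\frac{1-f}{16}-\frac{45}K\right)\sum_jm_j^2\le-\frac{(1-f)M^2}{160LD^2},
$$

where we used $\sum_jm_j^2\ge M^2\ell/(5L)$. Some $\tau$ does at least as well as the average. ∎

Call a configuration of $M$ molecules *good* if $2M\le N$ and $|\mathbf r_{ij}^\perp|\le R+\kappa|y_{ij}|$ for all its pairs.

**Lemma 2 (fixing the shape).** *Consider a normalized state of $M\le N$ molecules in a slab of length $2L$. If it is good with probability $P$, then*

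$$
\langle H_M\rangle\ge Me_N-\frac{4|e_N|M^2}N+\gamma_0\frac{M^2P}{LD^2}-\frac{3\pi^2h^2L}{\ell R^2}. \tag{16}
$$

*Proof.* Choose at most $3L/\ell$ points $Y_k$, such that every $y$ in the slab is within $\ell$ of one of them. For $\mathbf e\in\{\pm\hat{\mathbf x},\pm\hat{\mathbf z}\}$, define envelopes of McShane type [18],

$$
F_{k,\mathbf e}=\max_i\big(\mathbf e\cdot\mathbf r_i-\kappa|y_i-Y_k|\big).
$$

These functions are permutation symmetric, and $|\nabla F_{k,\mathbf e}|^2\le2$ regardless of $M$.

Let $\vartheta(t)=\cos(\pi t/2)$ for $|t|\le1$, and zero otherwise. Apply Eq. (9) with

$$
J_\beta=\prod_{k,\mathbf e}\vartheta\big(F_{k,\mathbf e}/R-\beta_{k,\mathbf e}\big),\qquad\beta_{k,\mathbf e}\in\mathbb Z .
$$

Each pair $(k,\mathbf e)$ costs at most $\pi^2h^2/(4R^2)$. The total is bounded by the last term of Eq. (16).

Suppose the cell $\{J_\beta\ne0\}$ contains a good configuration $X$ in the slab. Goodness and the triangle inequality give

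$$
F_{k,\mathbf e}(X)+F_{k',-\mathbf e}(X)\le R+\kappa|Y_k-Y_{k'}|.
$$

Each envelope varies by less than $2R$ across the cell. Let $\mathbf p$ be the position of any molecule in any slab configuration of the cell, and choose $Y_k$ within $\ell$ of $p_y$. Then

$$
\mathbf e\cdot\mathbf p\le F_{k,\mathbf e}(X)+2R+\kappa\ell .
$$

Add the corresponding bound for a second position $\mathbf q$, with direction $-\mathbf e$. For $\mathbf t=\mathbf p-\mathbf q$ this gives

$$
\mathbf e\cdot\mathbf t\le5R+4\kappa\ell+\kappa|t_y|=7R+\kappa|t_y|.
$$

Hence $|\mathbf t^\perp|\le\sqrt2\,(7R+\kappa|t_y|)$, which implies Eq. (15).

The cells containing a good configuration carry total weight at least $P$. In these cells we use Lemma 1 and Eq. (14) for $E_{2M}$. In all other cells we use Eq. (14) for $E_M$. ∎

**Cutting the chain.** Let $\chi$ equal $1$ on $[1,L]$, with sine and cosine ramps on $[0,1]$ and $[L,L+1]$, and vanish elsewhere. The functions $\chi_k(y)=\chi(y-kL-y_0)$ satisfy $\sum_k\chi_k^2=1$. We take $y_0$ uniform in $[0,L)$.

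Apply Eq. (9) with $J_\sigma=\prod_i\chi_{\sigma(i)}(y_i)$, where $\sigma$ assigns each molecule to a group $k$. Denote by $\mathbb E$ the average over $y_0$, $\sigma$ and the positions, with weight $|J_\sigma\psi|^2$. Let $M_k$ be the size of group $k$, and $G$ the number of nonempty groups.

The mean localization cost is $\pi^2h^2N/(8L)$. Two molecules can enter different groups only if the interval between them meets a ramp, which has probability at most $(1+|y_{ij}|)/L$. We also have $v\ge-C(1+|y|)^{-3}$. Summing Eq. (6b) over dyadic distances gives

$$
\Big\langle\sum_{i,j}(1+|y_{ij}|)^{-2}\Big\rangle\le CAN. \tag{17}
$$

The mean interaction between different groups is therefore at least $-CAN/L$.

With all other coordinates held fixed, each group has the correct exchange symmetry and lies in a slab of length $2L$. Applying Lemma 2 to every nonempty group,

$$
\langle H_N\rangle\ge E_N+\frac{\gamma_0}{LD^2}\,\mathbb E\sum_{\rm good}M_k^2-\frac{4|e_N|}N\,\mathbb E\sum_kM_k^2-\frac{3\pi^2h^2L}{\ell R^2}\,\mathbb EG-\frac{CAN}L. \tag{18}
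$$

**Counting good groups.** For $N\ge16AL$, Eqs. (6a) and (6b) give

$$
\mathbb EG\le\frac{bN}L+3\le\frac{4bN}L,\qquad\mathbb E\sum_kM_k^2\le2ALN.
$$

By Eq. (6c), the mean number of groups that violate the cone condition is at most $BN/R^3$. By Cauchy–Schwarz, these groups contain on average at most $N(2ABL/R^3)^{1/2}$ molecules. This is at most $N/4$ if $C_1\ge32C_2$.

Groups with $2M_k>N$ contain on average at most $(2/N)\,\mathbb E\sum_kM_k^2\le4AL\le N/4$ molecules.

Good groups thus contain at least $N/2$ molecules on average. A second use of Cauchy–Schwarz gives

$$
\mathbb E\sum_{\rm good}M_k^2\ge\frac{(N/2)^2}{\mathbb EG}\ge\frac{NL}{16b}.
$$

With $\gamma=\gamma_0/(64bD^2)$, Eq. (18) becomes

$$
\frac{\langle H_N\rangle-E_N}N\ge4\gamma-\frac{CA}L-\frac{Cb}{R^3}-\frac{8|e_N|AL}N. \tag{19}
$$

Choose $C_2$ so that $CA/L\le\gamma$. Then choose $C_1\ge32C_2$ so that $Cb/R^3\le\gamma$.

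By Eq. (17), $\langle H_N\rangle\ge-C_0AN$ for some constant $C_0$. If $e_N<-C_0A-1$, Eq. (7) is immediate. Otherwise, the last term of Eq. (19) is at most $\gamma$ once $N\ge CA^3b^2R^4$, a condition that also ensures $N\ge16AL$.

We conclude that $\langle H_N\rangle\ge E_N+\gamma N$. Inserting Eq. (13) proves Theorem 2. ∎

**The linked-tetramer state.** In the state proposed in Ref. [7], the gaps $d_k$ along $y$ are independent, with the distribution of the 1D tetratomic ground state. This distribution decays exponentially at large $d$ and vanishes faster than any power at the core. All its positive and negative moments are finite, and Eq. (6a) follows.

For $f>0$, the transverse factor is the Gaussian ground state of a network of positive springs, given by Eq. (4) without $v_0'/r$. Their stiffness obeys $k(d)\ge{\rm const}\,(1+d)^{-5}$.

Consider $n$-th neighbors $i,j$, and let $\eta$ be the vector with entries $+1$ at $i$, $-1$ at $j$, and zero elsewhere. At fixed gaps, the variance of each transverse separation is

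$$
\frac h2\,\eta^T\Gamma^{-1/2}\eta\le\frac h{\sqrt2}\,(\eta^T\Gamma^{-1}\eta)^{1/2}\le C\sum_k(1+d_k)^5 .
$$

Here $\Gamma$ is the spring matrix, and the sum runs over the $n$ intervening gaps. The last step keeps only those nearest-neighbor springs and adds their compliances. The same final bound holds if each link instead carries its own independent transverse Gaussian.

Gaussian moments and Jensen's inequality now give

$$
\langle|\mathbf r_{ij}^\perp|^{20}\rangle\le Cn^{10},\qquad\langle|y_{ij}|^{-14}\rangle\le Cn^{-14}.
$$

The second bound implies $\Pr(|y_{ij}|\le\lambda)\le\min\{1,C(\lambda/n)^{14}\}$, and summing over $n$ gives Eq. (6b).

Finally, $(|\mathbf r^\perp|-\kappa|y|)_+^3\le|\mathbf r^\perp|^{10}/(\kappa|y|)^7$. By Cauchy–Schwarz its mean is at most $Cn^{-2}$, which gives Eq. (6c).

### Ladder, sheet and triangle

**Lower bound on the axis.** We use a convexity argument of the kind familiar for Lennard-Jones chains [19]. In units $r_m=\epsilon=1$, the potential $v_0=r^{-6}-2r^{-3}$ is convex below $r_*=(7/4)^{1/3}$ and concave above it.

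Let $\tilde v$ equal $v_0$ above $r_*$, and the tangent to $v_0$ at $r_*$ below it. Then $\tilde v$ is concave and negative, and $-2r^{-3}\le\tilde v\le v_0$.

By concavity, the energy of a $k$-th neighbor pair is at least the mean of $\tilde v(kd_j)$ over its $k$ gaps. Each gap belongs to at most $k$ such pairs. Hence

$$
W\ge\sum_{j=1}^{N-1}\Big[v_0(d_j)+\sum_{k\ge2}\tilde v(kd_j)\Big].
$$

If $2d_j\ge r_*$, the bracket equals $\zeta_6d_j^{-6}-2\zeta_3d_j^{-3}\ge e_c$. Otherwise $d_j^{-3}>32/7>2\zeta_3$, and the bracket is at least $d_j^{-6}-2\zeta_3d_j^{-3}>0$. Thus $W\ge(N-1)e_c$.

**Ladder.** A row of $n$ molecules with spacing $a$ has energy $\sum_{k<n}(n-k)v_0(ka)\le ne_c+s_c$. This follows from $s_c=-\sum_kkv_0(ka)$ and $v_0(ka)<0$.

Place rows of $M=\lfloor N/2\rfloor$ and $N-M$ molecules at a distance $\Delta$ along $x$. Shift each row along $y$ by an independent uniform amount in $[0,a]$. Their mean interaction is exactly that of two rods of density $1/a$.

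Integrating over both rods gives three contributions:

- The term $-(1-f)/r^3$ in Eq. (2) gives at most $-(1-f)(2Ma/\Delta^2-2/\Delta)$. This follows from $\int_0^{l}\int_0^{l}r^{-3}\,dy\,dy'=2(\sqrt{l^2+\Delta^2}-\Delta)/\Delta^2$, with $l=Ma$.
- The derivative term gives at most $4f/\Delta$.
- The core gives at most $Ma\,c_f/\Delta^5$.

Some choice of shifts therefore has

$$
W\le Ne_c+2s_c-Mw+\frac{2(1+f)}{a^2\Delta}.
$$

This is below $(N-1)e_c$ when $M>M_*$.

The quantities $\Delta$, $1/a$ and $\epsilon a$ all increase with $f$. Consequently $\epsilon/w$ and $(1+f)/(a^2\Delta w)$ increase, and so does $M_*$. This proves (i).

**Sheet.** Take a growing square patch of rows with spacing $\Delta_s$, again with independent uniform shifts. Since $r^{-3}$ is summable over a plane, Eq. (3) shows that the mean energy per molecule tends to

$$
e_c+\frac1a\left[-\frac{2(1-f)\zeta_2}{\Delta_s^2}+\frac{c_f\zeta_5}{\Delta_s^5}\right].
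$$

Its minimum over $\Delta_s$ is $e_c-w_s$. The ratio $w_s/|e_c|$ is proportional to $w/\epsilon$ and so decreases with $f$. This proves (ii).

**Triangle.** For an equilateral triangle in the $xy$ plane, the three values of $g$ sum to zero. At side length $2^{1/3}$, this gives $W\le-3/4$. For $f\le1/20$, the minimum on the axis is $-\frac{289}{129}\epsilon>-0.743$. This proves (iii). ∎

## References

1. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
2. T. Karman and J. M. Hutson, Phys. Rev. Lett. **121**, 163401 (2018); L. Lassablière and G. Quéméner, Phys. Rev. Lett. **121**, 163402 (2018).
3. F. Deng, X.-Y. Chen, X.-Y. Luo, W. Zhang, S. Yi and T. Shi, Phys. Rev. Lett. **130**, 183001 (2023).
4. X.-Y. Chen et al., Nature **626**, 283 (2024).
5. S. Zhang et al., Nature **651**, 601 (2026).
6. T. Shi, H. Wang and X. Cui, Phys. Rev. Lett. **136**, 043402 (2026).
7. H. Wang, T. Shi and X. Cui, Commun. Phys. **9**, 245 (2026); arXiv:2511.09856.
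8. L. Zhang and X. Cui, arXiv:2611.07230.
9. M. Ciardi, K. R. Pedersen, T. Langen and T. Pohl, Phys. Rev. Lett. **135**, 153401 (2025).
10. M. Ciardi, A. Schindewolf, T. Langen and T. Pohl, arXiv:2606.30589.
11. R. Messina and I. Stanković, arXiv:1602.00861.
12. F. Prieschl, A. Schindewolf and R. E. Zillich, arXiv:2609.01940.
13. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
14. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
15. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
16. R. B. Griffiths, Phys. Rev. **176**, 655 (1968); S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998).
17. J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).
18. E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).
19. C. S. Gardner and C. Radin, J. Stat. Phys. **20**, 719 (1979).
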